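\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[round]{natbib}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theo}{Theorem}
\newtheorem{define}{Definition}
\newtheorem{lemma}{Lemma}

\newcommand{\I}{\mathcal{I}}
\newcommand{\LC}{\mathcal{L}}
\newcommand{\Lh}{\widehat{\mathcal{L}}}
\DeclareMathOperator{\supp}{SUPP}

\begin{document}

\title{\textbf{Nash implementation by a logit lottery:\\
a short proof of Xiong's characterization}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\citet{xiong} shows that, with three or more agents, one monotonicity
condition is necessary and sufficient for Nash implementation by stochastic
mechanisms. We give a simpler proof, under the same assumptions. Each agent
sends a state and an integer, the messages determine a polytope of lotteries,
and one of its vertices is drawn with logit probabilities. A single kind of
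deviation then pins down all equilibria, pure or mixed. The same mechanism
proves Xiong's characterization for social choice correspondences.
\end{abstract}

\section{Introduction}

A planner who does not observe the state would like a mechanism in which every
Nash equilibrium produces the outcome she wants at that state. With three or
more agents, \citet{maskin} shows that monotonicity is necessary for this, and
that it is sufficient together with no-veto power. \citet{mr} give an exact
condition, which asks for the existence of suitable subsets of the
lower-contour sets, and \citet{sjostrom} shows how to find these subsets.

\citet{xiong} proves that, if the planner can randomize, the subsets can be
written down explicitly. Implementability then becomes equivalent to a variant
of Maskin's condition, called $\Lh^{Y}$-monotonicity. Necessity is easy, and
the work lies in sufficiency. Xiong's mechanism has messages with five
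components, a nested compound lottery for unilateral deviations, and an integer
game for all other disagreements. The analysis reduces mixed equilibria to pure
ones, and then examines three kinds of pure profiles by different deviations.

In this paper, we prove the theorem with a simpler mechanism. Every set from
which the planner needs to choose is a polytope. We let her draw one of its
\emph{vertices}, with probability proportional to the exponential of a weighted
sum of reported utilities, where each agent chooses her own weight. This rule
does three things at once. It stays inside the polytope, by convexity. It lets
every agent approach her best point, by reporting the truth with a large
weight. And it gives every vertex positive probability, so an agent attains her
best payoff only if she is indifferent over the whole polytope. These facts
yield one lemma, from which sufficiency follows directly. We use no result from
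implementation theory.

Several ingredients are borrowed. The division of message profiles into three
cases is that of the canonical mechanism \citep{maskin,repullo}, and shrinking
the deviator's options is the idea of \citet{mr}. \citet{bochet} and \citet{bo}
use lotteries to dispense with no-veto power under restrictions on preferences.
Lotteries that can always be improved by naming a larger integer appear in
\citet{bmt} and \citet{xiong}. Mixed equilibria are handled by a deviation that
does well against all realizations of the others' messages, as in
\citet{maskin}, \citet[Section 4.3]{ms} and, in the limiting form used here,
\citet[Appendix A.4]{xiong}. The logit formula is classical \citep{mcfadden},
and in mechanism design it is known as the exponential mechanism
\citep{mt,hk}. Our proof of necessity is Xiong's argument, shortened. Our
contribution is to apply the logit formula to the vertices of the modified
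lower-contour sets, and the proof of sufficiency that results. We know of no
earlier proof of the theorem other than Xiong's.

Section \ref{sec:model} sets up the model, and Section \ref{sec:main} states
and proves the theorem. Section \ref{sec:scc} treats correspondences. Section
\ref{sec:compare} compares the two proofs, and Section \ref{sec:end} concludes.

\section{Model}\label{sec:model}

\subsection{Environment}

The model is that of \citet{xiong}. The set of agents is $\I=\{1,\dots,I\}$
with $I\geq 3$. The set of states $\Theta$ is finite or countably infinite, the
set of outcomes $Z$ is finite, and $Y=\triangle(Z)$ is the simplex of
lotteries. We identify outcomes with degenerate lotteries. At state $\theta$,
agent $i$ has a utility function $u_i^\theta:Z\to\mathbb{R}$ and ranks
lotteries by $U_i^\theta(y)=\sum_z y_z u_i^\theta(z)$. Her lower-contour sets
and her set of worst outcomes are
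\[
\LC_i(x,\theta)=\{y\in Y:U_i^\theta(y)\leq U_i^\theta(x)\},
\qquad
W_i(\theta)=\arg\min_{z\in Z}u_i^\theta(z).
\]
A social choice function (SCF) is a map $f:\Theta\to Z$. The symbol $\subset$
allows equality.

We need three elementary facts, in which interiors are relative to $Y$.
\begin{itemize}
\item[(F1)] $\LC_i(x,\theta)$ is a simplex cut by a linear inequality. Hence it
is a polytope, that is, the convex hull of its finitely many vertices.
\item[(F2)] If $x\in\triangle(W_i(\theta))$, then
$\LC_i(x,\theta)=\triangle(W_i(\theta))$. Otherwise $\LC_i(x,\theta)$ has
non-empty interior, since it contains the non-empty open set
$\{y\in Y:U_i^\theta(y)<U_i^\theta(x)\}$.
\item[(F3)] A linear function that is constant on a subset of $Y$ with
non-empty interior is constant on $Y$.
\end{itemize}

\subsection{Mechanisms and implementation}

A mechanism consists of countable message sets $M_i$ and a map
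$g:M=\prod_i M_i\to Y$. For a profile $\lambda\in\prod_i\triangle(M_i)$, write
$\lambda(m)=\prod_i\lambda_i(m_i)$ and $g(\lambda)=\sum_m\lambda(m)g(m)$. The
profile is a mixed equilibrium at $\theta$ if
\[
g(m_i,\lambda_{-i})\in\LC_i(g(\lambda),\theta),
\qquad\forall i\in\I,\ \forall m_i\in M_i .
\]
It is a pure equilibrium if, in addition, every $\lambda_i$ is degenerate.

\begin{define}[implementation]\label{def:impl}
A mechanism mixed-Nash-implements $f$ if, at every state $\theta$, the union of
$\supp[g(\lambda)]$ over all mixed equilibria $\lambda$ equals $\{f(\theta)\}$.
It pure-Nash-implements $f$ if the same holds for pure equilibria, and it
double-Nash-implements $f$ if it does both.
\end{define}

\section{Nash implementation: a short proof}\label{sec:main}

We state the theorem and prove necessity in Section \ref{sec:theorem}.
Sufficiency is proved in Section \ref{sec:suff}.

\subsection{Xiong's theorem}\label{sec:theorem}

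\begin{define}[$i$-max set]
A non-empty set $E\subset Z$ is an $i$-$\theta$-max set if $u_i^\theta$ is
constant on $E$ and $E\subset\arg\max_{z\in Z}u_j^\theta(z)$ for all $j\neq i$.
It is an $i$-max set if this holds for some $\theta\in\Theta$.
\end{define}

The modified lower-contour set, written $\Lh_i^Y(f(\theta),\theta)$ in
\citet{xiong}, is
\begin{equation}\label{eq:Lhat}
\Lh_i(\theta)=
\begin{cases}
\{f(\theta)\}, & \text{if $f(\theta)\in W_i(\theta)$ and $W_i(\theta)$ is an
$i$-max set,}\\
\LC_i(f(\theta),\theta), & \text{otherwise.}
\end{cases}
\end{equation}
It is a polytope, and $f(\theta)\in\Lh_i(\theta)\subset\LC_i(f(\theta),\theta)$.

\begin{define}[$\Lh^Y$-monotonicity]
An SCF $f$ is $\Lh^Y$-monotonic if, for all $\theta,\theta'\in\Theta$,
\[
\bigl[\,\Lh_i(\theta)\subset\LC_i(f(\theta),\theta'),\ \forall i\in\I\,\bigr]
\ \Longrightarrow\ f(\theta)=f(\theta').
\]
\end{define}

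\begin{theo}[{\citealp[Theorems 2 and 3]{xiong}}]\label{thm:main}
An SCF is mixed-Nash-implementable if and only if it is $\Lh^Y$-monotonic.
The same holds for pure-Nash and for double-Nash implementation.
\end{theo}

\noindent\textbf{Proof of the ``only if'' part of Theorem \ref{thm:main}:}
Take a mechanism that mixed-Nash-implements $f$. (For pure-Nash implementation,
read all strategies below as pure.) Let $\lambda$ be an equilibrium at
$\theta$, so that $g(\lambda)=f(\theta)$. We claim that
\begin{equation}\label{eq:dev}
g(\lambda_i',\lambda_{-i})\in\Lh_i(\theta)
\quad\text{for every agent $i$ and every strategy $\lambda_i'$.}
\end{equation}
These lotteries lie in $\LC_i(f(\theta),\theta)$, so only the first line of
\eqref{eq:Lhat} needs an argument. There they lie in $\triangle(W_i(\theta))$,
and $W_i(\theta)$ is an $i$-$\tau$-max set for some state $\tau$. Every profile
$(\lambda_i',\lambda_{-i})$ is then an equilibrium at $\tau$: agent $i$ is
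indifferent among these profiles, and everyone else gets a best outcome. Hence
they all yield $f(\tau)$. One of them is $\lambda$, so $f(\tau)=f(\theta)$,
which proves \eqref{eq:dev}.

If $\Lh_i(\theta)\subset\LC_i(f(\theta),\theta')$ for all $i$, then $\lambda$
is an equilibrium at $\theta'$ by \eqref{eq:dev}. Therefore
$f(\theta')=g(\lambda)=f(\theta)$. $\blacksquare$

\subsection{Sufficiency}\label{sec:suff}

\subsubsection{A logit mechanism}\label{sec:mech}

Agent $i$ sends a message $m_i=(\theta_i,k_i)\in\Theta\times\{0,1,2,\dots\}$.
The profile $m$ determines a polytope $A(m)$, which we call the \emph{menu}.
\begin{description}
\item[Case (1):] if all agents send the same message $(\theta,0)$, then
$A(m)=\{f(\theta)\}$;
\item[Case (2):] if all agents other than $j$ send the same message
$(\theta,0)$ and $j$ does not, then $A(m)=\Lh_j(\theta)$;
\item[Case (3):] otherwise, $A(m)=Y$.
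\end{description}
Since $I\geq3$, the pair $(\theta,j)$ in Case (2) is unique. In all cases the
outcome is
\begin{equation}\label{eq:logit}
g(m)=\frac{\sum_v w_m(v)\,v}{\sum_v w_m(v)},
\qquad
w_m(v)=\exp\Bigl(\sum_{i\in\I}k_i\,U_i^{\theta_i}(v)\Bigr),
\end{equation}
where $v$ runs over the vertices of $A(m)$.

Let $B_i(m)$ be the menu that results if agent $i$ replaces $m_i$ by any
message with a positive integer. It is $\Lh_i(\theta)$ if all other agents send
the same message $(\theta,0)$, and it is $Y$ otherwise. Thus
$B_i(m)=\Lh_i(\theta)$ for every $i$ in Case (1) and for $i=j$ in Case (2),
while $B_i(m)=Y$ for $i\neq j$ in Case (2) and for every $i$ in Case (3). In
particular,
\begin{equation}\label{eq:nest}
g(m)\in A(m)\subset B_i(m),\qquad\forall m\in M,\ \forall i\in\I.
\end{equation}

\begin{lemma}\label{lem:menu}
Let $\lambda$ be a mixed equilibrium at $\theta^*$, and let $\lambda(m)>0$.
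Then, for every agent $i$, every lottery in $A(m)$ maximizes $U_i^{\theta^*}$
on $B_i(m)$.
\end{lemma}

The proof considers the deviation $(\theta^*,k)$ with $k\to\infty$. It takes a
few lines and is given in Appendix \ref{app:lemma}.

\subsubsection{Proof of the ``if'' part of Theorem \ref{thm:main}}
\label{sec:if}

Let $f$ be $\Lh^Y$-monotonic. A constant SCF is implemented by a constant
mechanism, so assume that $f$ is not constant. We show that the logit mechanism
double-Nash-implements $f$. Fix the true state $\theta^*$.

If everyone sends $(\theta^*,0)$, the outcome is $f(\theta^*)$, and a deviation
by $i$ gives a lottery in $\Lh_i(\theta^*)\subset\LC_i(f(\theta^*),\theta^*)$.
So this profile is a pure equilibrium. Now let $m$ have positive probability in
some mixed equilibrium at $\theta^*$. It suffices to prove
$A(m)=\{f(\theta^*)\}$.

First, $A(m)$ has empty interior. Otherwise, by Lemma \ref{lem:menu} and (F3),
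all agents would be indifferent over $Y$ at $\theta^*$, and
$\Lh^Y$-monotonicity would give $f(\theta)=f(\theta^*)$ for every $\theta$.
Hence $m$ falls under Case (1) or Case (2), with some state $\theta$.

Second, $A(m)=\{f(\theta)\}$. By \eqref{eq:Lhat} and (F2), the only other
possibility is Case (2) with $A(m)=\triangle(W_j(\theta))$, where $W_j(\theta)$
is not a $j$-max set. But there $B_i(m)=Y$ for all $i\neq j$, so Lemma
\ref{lem:menu} says that $W_j(\theta)$ is a $j$-$\theta^*$-max set, a
contradiction.

Finally, Lemma \ref{lem:menu} applied to $f(\theta)\in A(m)$ gives
\[
\Lh_i(\theta)\subset B_i(m)\subset\LC_i(f(\theta),\theta^*),
\qquad\forall i\in\I,
\]
and so $f(\theta)=f(\theta^*)$ by $\Lh^Y$-monotonicity. $\blacksquare$

\section{Extension to correspondences}\label{sec:scc}

A social choice correspondence (SCC) assigns a non-empty set
$F(\theta)\subset Z$ to each state. Following \citet{mezzetti}, we define
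implementation by writing $F(\theta)$ for $\{f(\theta)\}$ in Definition
\ref{def:impl}. \citet{xiong} calls the mixed and the double notion versions A
and B, and characterizes them as follows. Theorem \ref{thm:main} does not
depend on this section.

Let $Z^*=\bigcup_\theta F(\theta)$ if there is a state at which all agents are
indifferent over $Z$, and let $Z^*=Z$ otherwise. Put $Y^*=\triangle(Z^*)$, and
let $x_\theta$ be the uniform lottery on $F(\theta)$. For non-empty
$E\subset Z^*$, let $\Lambda_i(E)$ be the set of states $\tau$ such that
$u_i^\tau$ is constant on $E$ and $E\subset\arg\max_{z\in Z^*}u_j^\tau(z)$ for
all $j\neq i$. Shrinking $E$ can only enlarge $\Lambda_i(E)$.

Fix a pair $(i,\theta)$, which we suppress in the notation, and put
$W=\arg\min_{z\in Z^*}u_i^\theta(z)$. If $F(\theta)\subset W$, define
\[
\Theta_0=\{\tau\in\Lambda_i(F(\theta)):F(\theta)\subset F(\tau)\}
\]
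and, for $K\subset\Theta_0$,
\[
W_K=W\cap\bigcap_{\tau\in K}F(\tau),\qquad T(K)=\Theta_0\cap\Lambda_i(W_K).
\]
Note that $F(\theta)\subset W_K\subset W_\varnothing=W$. Let $\Xi$ be the
family of non-empty fixed points of $T$. We call $(i,\theta)$
\emph{exceptional} if $F(\theta)\subset W$, $\Lambda_i(W)\neq\varnothing$ and
$\Xi\neq\varnothing$. Xiong's modified lower-contour set is
\[
C_i(\theta)=
\begin{cases}
\triangle\bigl(\bigcup_{K\in\Xi}W_K\bigr), & \text{if $(i,\theta)$ is
exceptional,}\\
Y^*\cap\LC_i(x_\theta,\theta), & \text{otherwise.}
\end{cases}
\]
It is a polytope, and
$x_\theta\in C_i(\theta)\subset Y^*\cap\LC_i(x_\theta,\theta)$.

\begin{theo}[{\citealp[Theorems 4 and 7]{xiong}}]\label{thm:scc}
An SCC $F$ is mixed-Nash-implementable if and only if, for all
$\theta,\theta'\in\Theta$,
\begin{equation}\label{eq:mono}
\bigl[\,C_i(\theta)\subset\LC_i(x_\theta,\theta'),\ \forall i\in\I\,\bigr]
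\ \Longrightarrow\ F(\theta)\subset F(\theta').
\end{equation}
The same holds for pure-Nash and for double-Nash implementation.
\end{theo}

The proof, in Appendix \ref{app:scc}, uses the same mechanism and the same
lemma.

\section{Compared to the proof in Xiong (2022)}\label{sec:compare}

The table lists what each proof of sufficiency for SCFs requires.

\begin{center}
\small
\renewcommand{\arraystretch}{1.25}
\begin{tabular}{p{3.1cm}p{6.3cm}p{4.2cm}}
\hline
 & \citet{xiong} & This paper\\
\hline
Message & a state, two integers, an outcome, and a choice from every non-empty
subset of $Z$ & a state and an integer\\
Auxiliary objects & supports $\widehat\Gamma_j(\theta)$, optimal challenges
$\phi_j^\theta$, weights $\varepsilon_j^\theta$, lotteries $y_j^\theta$ &
the vertices of the menu\\
Outcome without consensus & a nested lottery in Case (2), an integer game with
tie-breaking in Case (3) & formula \eqref{eq:logit}\\
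Deviations & challenge the state, win the integer game, raise the second
integer & $(\theta^*,k)$ with $k$ large\\
Lemmas & Lemmas 2, 3 and 4, and one more in Appendix A.4 &
Lemma \ref{lem:menu}\\
\hline
\end{tabular}
\end{center}

The saving has three sources. First, Xiong randomizes over the \emph{outcomes}
that occur in $\Lh_j(\theta)$. Such a lottery may leave $\Lh_j(\theta)$, so it
must be diluted (Xiong's Lemma 3), and the deviator is given a second integer
and a choice function to act on it. A lottery over \emph{vertices} cannot leave
the set, and this construction disappears. Second, \eqref{eq:logit} adds up all
reports, so there is no winner to name and no optimal challenge to select.
Third, Xiong uses a limit to pass from mixed to pure equilibria, which then
remain to be analyzed case by case. Here the same kind of limit completes the
strategic analysis in all three cases. What is left is the short check against
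the definitions in Section \ref{sec:if}, which plays the role of Xiong's
Lemma 2.

The one unbounded integer that we keep leaves the mechanism open to the
criticism of \citet{jackson}, but some infinite message set is unavoidable. Let
$Z=\{1,2,3,4\}$ and $\Theta=\{+,-\}$, let $u_i^{\pm}(z)=\pm z$ for every $i$,
and let $f(+)=2$ and $f(-)=3$. Neither choice is a worst outcome, and
\[
1\in\LC_i(2,+)\setminus\LC_i(2,-),\qquad 4\in\LC_i(3,-)\setminus\LC_i(3,+),
\]
so $f$ is $\Lh^Y$-monotonic. In any implementing mechanism, some message
profile yields the outcome $3$. If the mechanism were finite, a profile that
maximizes the common payoff at state $+$ would be an equilibrium worth at least
$3$, contradicting $f(+)=2$. When transfers are available, finite mechanisms
are constructed by \citet{cksx}.

\section{Conclusion}\label{sec:end}

Whenever a social choice rule in this model is Nash implementable, it is
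implemented by a mechanism that asks each agent for a state and an integer and
draws a vertex of a polytope by the logit formula. In equilibrium, every point
of the polytope is a best available option for every agent. This one fact gives
the sufficiency of Xiong's conditions, for functions and for correspondences.

\appendix

\section{Proofs}

\subsection{Proof of Lemma \ref{lem:menu}}\label{app:lemma}

Fix $i$, write $U=U_i^{\theta^*}$, and let $b(m)=\max_{y\in B_i(m)}U(y)$ for
each $m\in M$. If $i$ sends $(\theta^*,k)$ with $k\geq1$ against $m_{-i}$, the
menu is $B_i(m)$, and its vertex $v$ has weight $c_v e^{kU(v)}$, where $c_v>0$
does not depend on $k$. As $k\to\infty$, the probability concentrates on the
vertices that maximize $U$, so her payoff tends to $b(m)$. None of these
deviations is profitable, and $U$ is bounded on $Y$. By bounded convergence,
\[
\sum_m\lambda(m)\,U(g(m))\ \geq\
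\lim_{k\to\infty}\sum_m\lambda(m)\,U\bigl(g((\theta^*,k),m_{-i})\bigr)
\ =\ \sum_m\lambda(m)\,b(m).
\]
By \eqref{eq:nest}, $U\leq b(m)$ on $A(m)$, and in particular
$U(g(m))\leq b(m)$. Hence $U(g(m))=b(m)$ whenever $\lambda(m)>0$. Since
\eqref{eq:logit} gives every vertex of $A(m)$ positive weight, $U$ equals
$b(m)$ at every vertex, and so on all of $A(m)$. $\blacksquare$

\subsection{Proof of Theorem \ref{thm:scc}}\label{app:scc}

We use the theorem of \citet{tarski} in this form: an inclusion-preserving map
$T$ from the subsets of a set to themselves has a least fixed point $K_0$, and
$K_0\subset S$ whenever $T(S)\subset S$. The map $T$ of Section \ref{sec:scc}
preserves inclusion, since both $K\mapsto W_K$ and $\Lambda_i$ reverse it. As
$T(\varnothing)\subset T(K_0)=K_0$, we have
\begin{equation}\label{eq:fix}
T(\varnothing)\neq\varnothing\ \Longrightarrow\ K_0\in\Xi .
\end{equation}

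\subsubsection{The ``only if'' part}

Take a mechanism that mixed-Nash-implements $F$. (For pure-Nash implementation,
read all strategies as pure.) Its outcomes lie in $Y^*$: either $Z^*=Z$, or
there is a state at which every profile is an equilibrium.

Let $\lambda$ be an equilibrium at $\theta$, fix $i$, and put
$D=\bigcup_{m_i}\supp[g(m_i,\lambda_{-i})]$. We first show that
\begin{equation}\label{eq:claim}
(i,\theta)\text{ is exceptional}\ \Longrightarrow\
K_0\in\Xi\text{ and }D\subset W_{K_0}.
\end{equation}
Let $(i,\theta)$ be exceptional. Then $g(\lambda)\in\triangle(W)$, so
$D\subset W$ because no deviation is profitable. Moreover,
\begin{equation}\label{eq:D}
D\subset E\subset Z^*\text{ and }\tau\in\Lambda_i(E)\ \Longrightarrow\
D\subset F(\tau),
\end{equation}
because every $(m_i,\lambda_{-i})$ is then an equilibrium at $\tau$. Pick
$\tau\in\Lambda_i(W)$. By \eqref{eq:D},
$\supp[g(\lambda)]\subset D\subset F(\tau)$. This holds for every equilibrium
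at $\theta$, so $F(\theta)\subset F(\tau)$. Also
$\Lambda_i(W)\subset\Lambda_i(F(\theta))$. Hence $\tau\in T(\varnothing)$, and
$K_0\in\Xi$ by \eqref{eq:fix}. Next, let
$S=\{\sigma\in\Theta_0:D\subset F(\sigma)\}$. Then $D\subset W_S$, so
$T(S)\subset S$ by \eqref{eq:D}. Therefore $K_0\subset S$ and
$D\subset W_S\subset W_{K_0}$, which proves \eqref{eq:claim}.

Since $g(\lambda)\in\triangle(F(\theta))$, we can write
$x_\theta=\beta g(\lambda)+(1-\beta)\mu$ with $\beta=1/(2|F(\theta)|)$ and
$\mu\in\triangle(F(\theta))$. For every $i$ and $m_i$,
\[
\beta\,g(m_i,\lambda_{-i})+(1-\beta)\mu\in C_i(\theta).
\]
This follows from \eqref{eq:claim} and $F(\theta)\subset W_{K_0}$ if
$(i,\theta)$ is exceptional, and from the equilibrium inequality otherwise. If
$C_i(\theta)\subset\LC_i(x_\theta,\theta')$ for all $i$, cancelling $\mu$ gives
$U_i^{\theta'}(g(m_i,\lambda_{-i}))\leq U_i^{\theta'}(g(\lambda))$. So every
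equilibrium at $\theta$ is an equilibrium at $\theta'$, and
$F(\theta)\subset F(\theta')$. $\blacksquare$

\subsubsection{The ``if'' part}

Use the logit mechanism with $x_\theta$, $C_i(\theta)$ and $Y^*$ in place of
$f(\theta)$, $\Lh_i(\theta)$ and $Y$. The menus are polytopes and
\eqref{eq:nest} holds, so Lemma \ref{lem:menu} holds with the same proof.
Interiors, (F2) and (F3) now refer to $Y^*$. At the true state $\theta^*$, it
is a pure equilibrium for everyone to send $(\theta^*,0)$, and the outcome has
support $F(\theta^*)$. Let $m$ have positive probability in a mixed equilibrium
at $\theta^*$. It suffices to prove $A(m)\subset\triangle(F(\theta^*))$.

Suppose that $A(m)$ has non-empty interior. By Lemma \ref{lem:menu} and (F3),
all agents are indifferent over $Z^*$ at $\theta^*$. So \eqref{eq:mono} gives
$\bigcup_\theta F(\theta)\subset F(\theta^*)$. This union equals $Z^*$, for
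otherwise $Z^*=Z$ and there is no state at which all agents are indifferent
over $Z$, whereas $\theta^*$ would be one. Hence
$A(m)\subset Y^*=\triangle(F(\theta^*))$.

Suppose that $A(m)$ has empty interior. Then $m$ falls under Case (1) or Case
(2), with some state $\theta$. Since $x_\theta\in A(m)$, Lemma \ref{lem:menu}
gives $C_i(\theta)\subset B_i(m)\subset\LC_i(x_\theta,\theta^*)$ for all $i$.
Thus $F(\theta)\subset F(\theta^*)$ by \eqref{eq:mono}, which settles Case (1).

In Case (2), we use the notation of the pair $(j,\theta)$. By (F2),
$F(\theta)\subset W$ and $A(m)=\triangle(E)$, where $E=\bigcup_{K\in\Xi}W_K$ if
the pair is exceptional and $E=W$ if not. Lemma \ref{lem:menu} gives
$\theta^*\in\Lambda_j(E)$. As $F(\theta)\subset E$ and
$F(\theta)\subset F(\theta^*)$, we also have $\theta^*\in\Theta_0$. If the pair
were not exceptional, we would get
$\theta^*\in\Theta_0\cap\Lambda_j(W)=T(\varnothing)$, and \eqref{eq:fix} would
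make it exceptional. So it is exceptional. For each $K\in\Xi$, the inclusion
$W_K\subset E$ gives $\theta^*\in T(K)=K$, and hence $W_K\subset F(\theta^*)$.
Therefore $E\subset F(\theta^*)$. $\blacksquare$

\begin{thebibliography}{99}

\bibitem[Beno\^{\i}t and Ok(2008)]{bo}
Beno\^{\i}t, J.-P., and E. A. Ok (2008): ``Nash implementation without no-veto
power,'' \emph{Games and Economic Behavior}, 64, 51--67.

\bibitem[Bergemann et~al.(2011)]{bmt}
Bergemann, D., S. Morris, and O. Tercieux (2011): ``Rationalizable
implementation,'' \emph{Journal of Economic Theory}, 146, 1253--1274.

\bibitem[Bochet(2007)]{bochet}
Bochet, O. (2007): ``Nash implementation with lottery mechanisms,''
\emph{Social Choice and Welfare}, 28, 111--125.

\bibitem[Chen et~al.(2022)]{cksx}
Chen, Y.-C., T. Kunimoto, Y. Sun, and S. Xiong (2022): ``Maskin meets Abreu and
Matsushima,'' \emph{Theoretical Economics}, 17, 1683--1717.

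\bibitem[Huang and Kannan(2012)]{hk}
Huang, Z., and S. Kannan (2012): ``The exponential mechanism for social
welfare: private, truthful, and nearly optimal,'' in \emph{Proceedings of the
53rd IEEE Symposium on Foundations of Computer Science}, 140--149.

\bibitem[Jackson(1992)]{jackson}
Jackson, M. O. (1992): ``Implementation in undominated strategies: a look at
bounded mechanisms,'' \emph{Review of Economic Studies}, 59, 757--775.

\bibitem[Maskin(1999)]{maskin}
Maskin, E. (1999): ``Nash equilibrium and welfare optimality,'' \emph{Review of
Economic Studies}, 66, 23--38. First circulated in 1977.

\bibitem[Maskin and Sj\"ostr\"om(2002)]{ms}
Maskin, E., and T. Sj\"ostr\"om (2002): ``Implementation theory,'' in
\emph{Handbook of Social Choice and Welfare}, vol.~1, chap.~5. Elsevier.

\bibitem[McFadden(1974)]{mcfadden}
McFadden, D. (1974): ``Conditional logit analysis of qualitative choice
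behavior,'' in \emph{Frontiers in Econometrics}, ed.\ by P. Zarembka, 105--142.
Academic Press.

\bibitem[McSherry and Talwar(2007)]{mt}
McSherry, F., and K. Talwar (2007): ``Mechanism design via differential
privacy,'' in \emph{Proceedings of the 48th IEEE Symposium on Foundations of
Computer Science}, 94--103.

\bibitem[Mezzetti and Renou(2012)]{mezzetti}
Mezzetti, C., and L. Renou (2012): ``Implementation in mixed Nash
equilibrium,'' \emph{Journal of Economic Theory}, 147, 2357--2375.

\bibitem[Moore and Repullo(1990)]{mr}
Moore, J., and R. Repullo (1990): ``Nash implementation: a full
characterization,'' \emph{Econometrica}, 58, 1083--1099.

\bibitem[Repullo(1987)]{repullo}
Repullo, R. (1987): ``A simple proof of Maskin's theorem on Nash
implementation,'' \emph{Social Choice and Welfare}, 4, 39--41.

\bibitem[Sj\"ostr\"om(1991)]{sjostrom}
Sj\"ostr\"om, T. (1991): ``On the necessary and sufficient conditions for Nash
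implementation,'' \emph{Social Choice and Welfare}, 8, 333--340.

\bibitem[Tarski(1955)]{tarski}
Tarski, A. (1955): ``A lattice-theoretical fixpoint theorem and its
applications,'' \emph{Pacific Journal of Mathematics}, 5, 285--309.

\bibitem[Xiong(2022)]{xiong}
Xiong, S. (2022): ``Nash implementation by stochastic mechanisms: a simple full
characterization,'' arXiv:2211.05431.

\end{thebibliography}

\end{document}
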